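\documentclass[a4paper]{article}
\usepackage{times,xspace,enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\soac}{\textsc{SOAC}\xspace}
\newcommand{\msoac}{\textsc{mSOAC}\xspace}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tw}{\operatorname{tw}}

\title{Optimizing Atomic Congestion by Variable Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system optimum of an atomic congestion game assigns a path to every agent so that the total cost is as small as possible. Brand, Ganian, Kalyanasundaram, and Mc~Inerney proved that finding one is fixed-parameter tractable in the slim treecut width $k$ of the network plus its maximum capacity $c$, for arbitrary latency functions. We give a short proof of this theorem which never defines or combines partial routings. We write the problem as a sum of terms that only compare rational variables, show that this sum has small treewidth, and minimize it one variable at a time. The running time is $(ck)^{\bigoh(ck^2)}\cdot n^{\bigoh(1)}$, where the earlier bound was doubly exponential in $k$. A small change to the sum also recovers their theorem on the min-max variant.
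\end{abstract}

{\bf Keywords:} Atomic congestion games, Parameterized complexity, Slim treecut width, Variable elimination.

\section{Introduction}

In an atomic congestion game~\cite{Rosenthal}, agents travel through a directed network, and the price of using an arc depends on how many of them use it. A central planner would like to choose all routes so as to minimize the total price. Brand, Ganian, Kalyanasundaram, and Mc~Inerney~\cite{BGKM} studied this task under the name \textsc{System Optimum Atomic Congestion} (\soac). They showed that it is NP-hard even when the treewidth and the capacities are constant. Their main theorem~\cite[Theorem~5]{BGKM} is that it becomes fixed-parameter tractable when the parameter is the maximum capacity plus the \emph{slim treecut width}, a measure based on edge cuts.

Their proof, the only one we are aware of, starts from a spanning-tree characterization of slim treecut width and an algorithm for approximating it~\cite{GK}. It then runs a dynamic program over partial routings. The records have four components, which describe agents that leave a subtree, enter it, pass through it, or leave it and return. They are defined and combined through auxiliary instances with marker agents and marker arcs, and two kinds of children are handled separately.

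The reason for such bookkeeping is that one cannot afford to record \emph{which} agents cross a cut, since that puts the parameter in the exponent of the number of agents. This is what happens in the algorithm of Ganian, Rocton, and Unterberger for \textsc{Unsplittable Flow}~\cite{GRU}. Yet anonymous pieces of paths must still join each origin to the correct destination. Nor can surplus cycles be discarded at the end: latencies are arbitrary, so removing traffic may increase the cost.

\paragraph{Our Contributions.}
We prove the same theorem without this bookkeeping (Theorem~\ref{thm:main}). The idea is to make the name of agent $i$ a rational \emph{variable} $x_i$, and to keep the names distinct by the chain
\[
x_1<x_2<\dots<x_m .
\]
Two conditions at each vertex then describe the valid routings exactly (Lemma~\ref{lem:exact}). If the agents are numbered along a walk around any spanning tree, the whole system has small treewidth on each block of a feasible instance (Lemmas~\ref{lem:blocks} and~\ref{lem:width}). Since only the relative order of the variables matters, textbook variable elimination solves it with tables of bounded size (Lemma~\ref{lem:elim}).

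The correctness proof thus deals only with complete routings. We use nothing about slim treecut width beyond its definition, and the only non-elementary result we import is an approximation algorithm for ordinary treewidth. In Section~\ref{sec:minmax}, we obtain the second algorithmic result of Brand et al.~\cite[Theorem~7]{BGKM} from the same encoding.

Most individual ingredients are known. Variable elimination goes back to Bertel\`e and Brioschi~\cite{BB}. Lemma~\ref{lem:elim} is a weighted form, for the ordered rationals, of bounded-treewidth algorithms for infinite-domain constraint satisfaction; see Bodirsky and Dalmau~\cite{BD} and especially Dabrowski, Jonsson, Ordyniak, and Osipov~\cite{DJOO}. Excluding cycles by increasing labels is due to Miller, Tucker, and Zemlin~\cite{MTZ}, and the walk around a spanning tree is familiar from the traveling salesman problem. For \textsc{Edge Disjoint Paths}, Zhou, Tamura, and Nishizeki~\cite{ZTN} used the treewidth of the network together with its terminal pairs, and Magne, Paul, Sharma, and Thilikos~\cite{MPST} reduced the problem to blocks of bounded treewidth and degree, where it is tractable~\cite{GOR}. Lemma~\ref{lem:blocks} parallels a theorem of Marx and Wollan on $3$-edge-connected graphs~\cite{MW}, and uses a standard way of decomposing line graphs~\cite{HW}. What we add is the encoding with a chain of names, together with the bound on its width.

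\section{Preliminaries}\label{sec:prelims}

We write $[r]=\{1,\dots,r\}$ and follow Diestel~\cite{Diestel} for graph terminology. In particular, a path repeats no vertex. Digraphs have no loops or parallel arcs, but may have opposite arcs. The \emph{skeleton} $\underline G$ of a digraph $G$ is its underlying simple graph. By a \emph{block} of a graph we mean a bridge or a maximal $2$-connected subgraph.

\paragraph{Formal Problem Definition.}
An instance consists of a digraph $G=(V,E)$, agents $1,\dots,m$ with origins $s_i\in V$ and destinations $t_i\in V$, and a latency function $\ell_e\colon[m]\to\mathbb{R}_{\ge0}\cup\{\infty\}$ for each arc $e$. Put $g_e(0)=0$ and $g_e(j)=j\cdot\ell_e(j)$. A \emph{flow assignment} chooses a directed $s_i$--$t_i$ path $P_i$ for every agent $i$. Its \emph{cost} is $\sum_{e\in E}g_e(f(e))$, where $f(e)$ is the number of agents whose path contains $e$. The \emph{optimum} is the least cost of a flow assignment, or $\infty$ if there is none.

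\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{System Optimum Atomic Congestion} (\soac)\\
{\bf Input:} An instance as above and a positive integer $\lambda$.\\
{\bf Question:} Is the optimum at most $\lambda$?
\end{minipage}}
\medskip

The \emph{maximum capacity} $c$ is the largest $j$ for which some $\ell_e(j)$ is finite (we take $c=1$ if there is no such $j$). A flow assignment of finite cost therefore has $f(e)\le c$ for every arc. When passing to a subnetwork, we keep $c$ and the functions $g_e$. An agent with $s_i=t_i$ uses no arc, so we discard such agents and assume $s_i\ne t_i$ throughout.

\paragraph{Parameterized Complexity Theory.}
A problem is \emph{fixed-parameter tractable} in a parameter $k$ if inputs of size $n$ can be solved in time $F(k)\cdot n^{\bigoh(1)}$ for a computable function $F$~\cite{Cygan}. Our algorithms only add and compare costs, and every finite cost they store is a sum of at most $|E|$ of the numbers $g_e(j)$. The time bounds hence hold both for real latencies with unit-cost arithmetic and for rational latencies written in binary.

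\paragraph{Structural Parameters.}
A \emph{tree decomposition} of a graph $H$ assigns a \emph{bag} of vertices to each node of a tree, so that any two adjacent vertices share a bag and the bags containing any one vertex form a nonempty subtree. The \emph{treewidth} $\tw(H)$ is the least possible size of a largest bag, minus one. Recall that every clique lies in a bag, and that the bags meeting a connected set of vertices form a subtree~\cite{Diestel}.

\begin{fact}[Korhonen {\cite[Theorem 1.1]{Korhonen}}]\label{fact:tw}
Given a graph $H$ and an integer $b$, one can in time $2^{\bigoh(b)}\cdot|V(H)|$ either find a tree decomposition of $H$ with bags of size at most $2b+2$, or determine that $\tw(H)>b$.
\end{fact}

A \emph{treecut decomposition} of $H$ is a tree $T$ with pairwise disjoint, possibly empty sets $X_\tau$, $\tau\in V(T)$, whose union is $V(H)$. A \emph{branch} at a node $\tau$ is the union of these sets over one component of $T-\tau$. The \emph{torso} at $\tau$ arises from $H$ by consolidating each branch at $\tau$ into a single vertex; edges inside a branch disappear and parallel edges are kept. Repeatedly deleting consolidated vertices of degree at most one leaves the \emph{$2$-center} at $\tau$. The \emph{slim treecut width} of $H$~\cite{GK} is the least $k$ for which there is a treecut decomposition in which at most $k$ edges leave each branch and each $2$-center has at most $k$ vertices.

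We need just one consequence of this definition. The \emph{line graph} $L(H)$ has the edges of $H$ as its vertices, two being adjacent if they share an end. Write
\[
w(H)=\tw(L(H))+1 .
\]

\begin{lemma}\label{lem:blocks}
If a simple graph $H$ has slim treecut width $k$, then $w(B)\le k^2$ for every block $B$ of $H$.
\end{lemma}

\begin{proof}
A bridge has $w(B)=1$, so assume that every edge of $B$ lies on a cycle. Take a treecut decomposition of $H$ witnessing $k$, and let $Y_\tau$ be the set of edges of $B$ that appear in the torso at $\tau$. An edge $uv$ belongs to $Y_\tau$ exactly when $\tau$ lies on the path of $T$ between the nodes holding $u$ and $v$. In particular, if $u\in X_\tau$, then $Y_\tau$ contains all edges of $B$ at $u$. So the sets $Y_\tau$ are the bags of a tree decomposition of $L(B)$.

A cycle through an edge of $Y_\tau$ becomes a closed trail through that edge in the torso. Each vertex of this trail meets at least two of its edges, so none of them is ever deleted. Hence all of $Y_\tau$ survives in the $2$-center. The $2$-center has at most $k$ vertices, each consolidated vertex meets at most $k$ edges, and each vertex of $X_\tau$ meets fewer than $k$ edges inside $X_\tau$. Therefore $|Y_\tau|\le k^2$.
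\end{proof}

\section{Describing Atomic Congestion by Comparisons}\label{sec:encoding}

A \emph{term} is a function $h\colon\Q^r\to\mathbb{R}_{\ge0}\cup\{\infty\}$ of $r$ variables, called its \emph{scope}, whose value depends only on their relative order. Formally, applying an increasing bijection $\varphi\colon\Q\to\Q$ to all arguments does not change the value. A piecewise linear $\varphi$ maps any $r$ rationals to their ranks among the distinct values that occur. So $h$ is determined by its \emph{table} of values on $[r]^r$, and can be evaluated anywhere by sorting and one lookup. The \emph{primal graph} of a sum of terms has the variables as its vertices, two being adjacent if they lie in a common scope.

\begin{lemma}\label{lem:elim}
Given a sum $\Phi$ of tabulated terms and a tree decomposition of its primal graph with bags of size at most $b$, one can compute $\min\Phi$ and a minimizer in time $b^{\bigoh(b)}$ times a polynomial in the input size.
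\end{lemma}

\begin{proof}
Every scope is a clique and so lies in a bag; we maintain the latter property. Delete leaves whose bag is contained in the neighboring bag for as long as possible. If any variables remain, then some variable $x$ now occurs in a single bag $Y$. Let $\sigma$ be the sum of the terms involving $x$, viewed as a function of $Y$. Remove $x$ from $Y$, and replace these terms by the function
\[
h(\vec a)=\min_{q\in\Q}\sigma(\vec a,q)
\]
of the $r<b$ other variables of the bag. This does not change the overall minimum. The function $h$ is a term, because $\varphi(q)$ ranges over $\Q$ as $q$ does. To tabulate it, it suffices to try $q\in\{\frac12,1,\frac32,\dots,r+\frac12\}$ for each $\vec a\in[r]^r$.

Repeat until no variable is left. The remaining constants add up to $\min\Phi$. To find a minimizer, assign the variables in reverse order, each time taking the best of the at most $2r+1$ positions of $q$ relative to $\vec a$.
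\end{proof}

Now fix an instance of \soac whose skeleton is connected and has an edge. Walking around a spanning tree of $\underline G$ gives a walk $W$ that visits every vertex and traverses every edge at most twice. \emph{Number the agents in the order in which $W$ first visits their origins}, breaking ties arbitrarily.

Each agent $i$ gets a variable $x_i$, its \emph{name}. Each arc is split into $c$ parallel \emph{lanes}, and each lane $p$ gets two variables, an \emph{owner} $y_p$ and a \emph{time} $z_p$. We call the lane \emph{used} if $y_p\ne z_p$; equality merely serves to switch a lane off. For $q\in\Q$, let $D_q$ be the directed multigraph formed by the used lanes with owner $q$, and let $\mathrm{in}_q(v)$ and $\mathrm{out}_q(v)$ count its lanes entering and leaving $v$. For each $i<m$ and each vertex $v$, we impose the following constraints.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
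\item\label{c:chain} $x_i<x_{i+1}$.
\item\label{c:flow} For every $q\in\Q$,
\[
\mathrm{in}_q(v)+|\{j: s_j=v,\ x_j=q\}|\;=\;\mathrm{out}_q(v)+|\{j: t_j=v,\ x_j=q\}|\;\le\;1 .
\]
\item\label{c:time} If a used lane $p$ entering $v$ and a used lane $p'$ leaving $v$ have the same owner, then $z_p<z_{p'}$.
\end{enumerate}
The scope of the two constraints at $v$ consists of the variables of the lanes at $v$ and the names of the agents that start or end at $v$. In \ref{c:flow}, only the values $q$ taken by these variables need to be checked. Regard each constraint as a function that is $0$ when satisfied and $\infty$ otherwise, and let $\Phi$ be the sum of all constraints and of the \emph{arc costs}
\[
g_e(\text{number of used lanes of }e),\qquad e\in E .
\]
Every summand is evaluated by comparing variables, and so it is a term.

\begin{lemma}\label{lem:exact}
The optimum of the instance equals $\min\Phi$. Any assignment of the variables with finite value yields a flow assignment of that cost, namely $D_{x_1},\dots,D_{x_m}$.
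\end{lemma}

\begin{proof}
Take a flow assignment of finite cost. At most $c$ agents use any arc, so we can give each agent a lane of its own on every arc of its path. Set $x_i=i$, give the $j$-th lane along $P_i$ owner $i$ and time $m+j$, and set all other variables to $0$. All constraints hold, and $\Phi$ equals the cost.

Conversely, suppose that all constraints hold. Each $D_q$ has in- and out-degrees at most one by \ref{c:flow}, and no directed cycle by \ref{c:time}. So it is a union of vertex-disjoint directed paths, each with at least one lane. By \ref{c:flow}, every such path starts at the origin of an agent named $q$ and ends at the destination of an agent named $q$. By \ref{c:chain}, at most one agent has this name. Hence $D_q$ is empty if $q$ is not a name, and $D_{x_i}$ is either empty or a single $s_i$--$t_i$ path. It is not empty, by \ref{c:flow} at $s_i\ne t_i$. These paths therefore form a flow assignment, and they partition the used lanes. Each arc $e$ thus has exactly $f(e)$ used lanes, and the cost equals $\Phi$.
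\end{proof}

\begin{lemma}\label{lem:width}
If the optimum is finite, then the primal graph of $\Phi$ has a tree decomposition with bags of size at most $8c\cdot w(\underline G)$.
\end{lemma}

\begin{proof}
Fix a flow assignment $P_1,\dots,P_m$ of finite cost. Let $W_i$ be the part of $W$ between its first visits to $s_i$ and to $s_{i+1}$, and let $W_m$ be empty. Give each variable a set of edges of $\underline G$, its \emph{footprint}. For a lane variable this is the edge underlying the lane, and for $x_i$ it is the set of edges of $P_i$ and $W_i$. Each footprint is nonempty and connected in $L(\underline G)$, as $P_i$ and $W_i$ both start at $s_i$. An edge carries at most two arcs, so it underlies at most $4c$ lane variables and lies on at most $2c$ paths $P_i$. It also lies on at most two walks $W_i$. Hence it belongs to at most $6c+2\le 8c$ footprints.

Take a tree decomposition of $L(\underline G)$ with bags of size at most $w(\underline G)$, and replace each bag by the set of variables whose footprints meet it. The new bags have the claimed size. Each variable occupies a nonempty subtree, because its footprint is connected. Finally, every term has a vertex that is touched by the footprints of all its variables: $s_{i+1}$ for \ref{c:chain}, $v$ for \ref{c:flow} and \ref{c:time}, and either end of $e$ for an arc cost. The edges at that vertex form a clique of $L(\underline G)$, so they lie in one old bag. The corresponding new bag contains the scope of the term.
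\end{proof}

\section{The Fixed-Parameter Tractability of \soac}

It remains to apply the encoding to one block at a time. Neither a treecut decomposition nor its width has to be supplied with the input.

\begin{theorem}\label{thm:main}
\soac is fixed-parameter tractable in the slim treecut width $k$ of the skeleton plus the maximum capacity $c$. More precisely, the optimum, and a flow assignment attaining it if it is finite, can be computed in time $(ck)^{\bigoh(ck^2)}\cdot n^{\bigoh(1)}$.
\end{theorem}

\begin{proof}
We first reduce to blocks. If the origin and destination of some agent lie in different components of $\underline G$, the optimum is $\infty$. Otherwise, we treat the components separately. If a component has a cut vertex $v$, split it into two smaller connected networks $G_1$ and $G_2$ that share only $v$. A path with both ends on one side stays on that side, since it cannot visit $v$ twice. If $s\ne v$ and $t\ne v$ lie on opposite sides, then the $s$--$t$ paths are exactly the concatenations of an $s$--$v$ path on one side with a $v$--$t$ path on the other. So we replace each such agent $(s,t)$ by two agents $(s,v)$ and $(v,t)$. As $G_1$ and $G_2$ share no arc, the optimum is the sum of their optima. Repeating this gives, in polynomial time, one instance per block, each with at most $m$ agents.

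Now consider the instance on a block $B$, and put $w=w(B)$. Apply Fact~\ref{fact:tw} to $L(B)$ with $b=0,1,2,\dots$ until it returns a decomposition. The size $w'$ of its largest bag satisfies $w\le w'\le2w$. Next, build the primal graph of $\Phi$, which requires only the scopes, and apply Fact~\ref{fact:tw} to it with $b=8cw'$. If the treewidth is reported to exceed $b$, then the optimum is $\infty$ by Lemma~\ref{lem:width}. Otherwise, we have a decomposition with bags of size $\bigoh(cw)$, which also bounds the size of every scope. We tabulate the terms and minimize $\Phi$ by Lemma~\ref{lem:elim}, which solves the instance by Lemma~\ref{lem:exact}. All of this takes time $(cw)^{\bigoh(cw)}\cdot n^{\bigoh(1)}$, and $w\le k^2$ by Lemma~\ref{lem:blocks}.
\end{proof}

\section{The Min-Max Variant}\label{sec:minmax}

In the problem \msoac~\cite{BGKM}, the input also contains an integer $\alpha$, and up to $\alpha$ agents may be left without a path.

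\begin{theorem}\label{thm:minmax}
\msoac is fixed-parameter tractable in $\tw(\underline G)+\Delta+c+\alpha$, where $\Delta$ is the maximum degree of $\underline G$.
\end{theorem}

\begin{proof}
We may assume $m\ge1$. Make the skeleton connected by linking its components in a row with arcs of infinite latency. This raises the treewidth by at most one and the maximum degree by at most two. Replacing each vertex in a tree decomposition by its incident edges gives a tree decomposition of the line graph. The new skeleton thus has $w\le(\tw(\underline G)+2)(\Delta+2)$.

Form $\Phi$ for the whole network, with additional variables $u_1,\dots,u_\alpha$. Call agent $i$ \emph{dropped} if $x_i\in\{u_1,\dots,u_\alpha\}$, and do not count dropped agents in \ref{c:flow}. By \ref{c:chain}, at most $\alpha$ agents are dropped. Conversely, when $x_i=i$ for all $i$, any set of at most $\alpha$ agents can be dropped, by setting the spare variables $u_j$ to $0$. The proof of Lemma~\ref{lem:exact}, applied to the other agents, shows that $\min\Phi$ is the optimum for \msoac.

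In the proof of Lemma~\ref{lem:width}, put the variables $u_j$ and the names of the agents that the fixed solution leaves unrouted into every bag, and treat all other variables as before. The bags then have size at most $8cw+2\alpha$. So the second paragraph of the proof of Theorem~\ref{thm:main} applies to the whole network with $b=8cw'+2\alpha$, and takes time $b^{\bigoh(b)}\cdot n^{\bigoh(1)}$.
\end{proof}

\section{Concluding Remarks}

Slim treecut width enters the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:blocks}. The algorithm therefore works whenever the blocks have bounded treewidth and degree, that is, on networks of bounded \emph{edge-treewidth}~\cite{MPST}. This is a strictly larger class: graphs made of triangles sharing one vertex have only triangles as blocks, but unbounded slim treecut width~\cite{GK}.

The reduction to blocks does not extend to \msoac, since the pieces of a split agent would have to be dropped together. Our argument thus leaves open the question of Brand et al.~\cite{BGKM} whether \msoac is fixed-parameter tractable in the slim treecut width plus $c+\alpha$.

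\begin{thebibliography}{99}

\bibitem{BB}
Umberto Bertel\`e and Francesco Brioschi.
\newblock {\em Nonserial Dynamic Programming}.
\newblock Academic Press, 1972.

\bibitem{BD}
Manuel Bodirsky and V\'ictor Dalmau.
\newblock Datalog and constraint satisfaction with infinite templates.
\newblock {\em J. Comput. Syst. Sci.}, 79(1):79--100, 2013.

\bibitem{BGKM}
Cornelius Brand, Robert Ganian, Subrahmanyam Kalyanasundaram, and Fionn Mc~Inerney.
\newblock The complexity of optimizing atomic congestion.
\newblock {\em Artif. Intell.}, 338:104241, 2025.
\newblock Theorem numbers refer to arXiv:2312.10219.

\bibitem{Cygan}
Marek Cygan, Fedor~V. Fomin, {\L}ukasz Kowalik, Daniel Lokshtanov, D\'aniel Marx, Marcin Pilipczuk, Micha{\l} Pilipczuk, and Saket Saurabh.
\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{DJOO}
Konrad~K. Dabrowski, Peter Jonsson, Sebastian Ordyniak, and George Osipov.
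\newblock Solving infinite-domain {CSPs} using the patchwork property.
\newblock In {\em Proc. of the 35th AAAI Conference on Artificial Intelligence}, 2021.
\newblock Full version: arXiv:2107.01428.

\bibitem{Diestel}
Reinhard Diestel.
\newblock {\em Graph Theory}, 4th edition.
\newblock Springer, 2012.

\bibitem{GK}
Robert Ganian and Viktoriia Korchemna.
\newblock Slim tree-cut width.
\newblock {\em Algorithmica}, 86(8):2714--2738, 2024.

\bibitem{GOR}
Robert Ganian, Sebastian Ordyniak, and M.~S. Ramanujan.
\newblock On structural parameterizations of the edge disjoint paths problem.
\newblock In {\em Proc. of ISAAC 2017}, volume~92 of {\em LIPIcs}, pages 36:1--36:13, 2017.

\bibitem{GRU}
Robert Ganian, Mathis Rocton, and Daniel Unterberger.
\newblock The parameterized complexity landscape of the unsplittable flow problem.
\newblock arXiv:2410.16964, 2024.

\bibitem{HW}
Daniel~J. Harvey and David~R. Wood.
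\newblock The treewidth of line graphs.
\newblock {\em J. Comb. Theory, Ser. B}, 132:157--179, 2018.

\bibitem{Korhonen}
Tuukka Korhonen.
\newblock A single-exponential time 2-approximation algorithm for treewidth.
\newblock In {\em Proc. of FOCS 2021}.
\newblock arXiv:2104.07463.

\bibitem{MPST}
Lo\"ic Magne, Christophe Paul, Abhijat Sharma, and Dimitrios~M. Thilikos.
\newblock Edge-treewidth: Algorithmic and combinatorial properties.
\newblock arXiv:2112.07524, 2021.

\bibitem{MW}
D\'aniel Marx and Paul Wollan.
\newblock Immersions in highly edge connected graphs.
\newblock {\em SIAM J. Discret. Math.}, 28(1):503--520, 2014.

\bibitem{MTZ}
C.~E. Miller, A.~W. Tucker, and R.~A. Zemlin.
\newblock Integer programming formulation of traveling salesman problems.
\newblock {\em J. ACM}, 7(4):326--329, 1960.

\bibitem{Rosenthal}
Robert~W. Rosenthal.
\newblock A class of games possessing pure-strategy {N}ash equilibria.
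\newblock {\em Int. J. Game Theory}, 2:65--67, 1973.

\bibitem{ZTN}
Xiao Zhou, Syurei Tamura, and Takao Nishizeki.
\newblock Finding edge-disjoint paths in partial $k$-trees.
\newblock {\em Algorithmica}, 26(1):3--30, 2000.

\end{thebibliography}

\end{document}
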